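\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\hat\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{Regularization of collisions by smoothing: the exact class of weak forces and the logarithmic three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We characterize the weak central singularities that are strongly regularizable via smoothing of the potential. Among convex potentials they are exactly the slowly varying ones; without convexity, slow variation is necessary but not sufficient. We then remove the central symmetry. We regularize binary collisions of $N$ bodies, all collisions in the anisotropic logarithmic potential, and all non-rectilinear motions of the logarithmic three-body problem, triple collisions included.
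\end{abstract}

\section{Introduction}

This paper is about the continuation of collision solutions of
\begin{equation}\label{P}
\ddot u=\nabla V(|u|),\qquad (u(0),\dot u(0))=\nu\in(\R^d\setminus\{0\})\times\R^d,\qquad d\ge2 .
\end{equation}
Throughout, $V\in C^2((0,\infty))$ and $V(0^+)=+\infty$. The classical regularizations change the variables or attach a collision manifold \cite{Mg}. Another method, proposed by De Giorgi and developed by Bellettini, Fusco and Gronchi \cite{BFG}, replaces $V$ by
\[
V_\eps(r)=V\big(\sqrt{r^2+\eps^2}\big)
\]
and studies the solutions $u_{\eps,\nu}$ of the smoothed problem when $\eps$ and the initial datum vary independently.

\begin{definition}\label{strong}
Problem \eqref{P} is \emph{strongly regularizable} if there is $\bar R>0$ with the following property. Whenever the solution with datum $\bar\nu$ stays in $|u|<\bar R$ and reaches the origin at time $T_0$, there is $T>T_0$ such that $u_{\eps,\nu}$ converges pointwise on $[0,T]$ as $(\eps,\nu)\to(0^+,\bar\nu)$.
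\end{definition}

\begin{definition}\label{stable}
The \emph{transmission solution} $u_{0,\nu}$ is obtained by setting $u(T_0+t)=-u(T_0-t)$ at each collision time $T_0$. We call $u_{0,\bar\nu}$ \emph{stable under smoothing} if, on each compact interval $[0,T]$ where it exists, $u_{\eps,\nu}\to u_{0,\bar\nu}$ uniformly as $(\eps,\nu)\to(0^+,\bar\nu)$, and the velocities converge locally uniformly off the collision times.
\end{definition}

The extended flow is automatically continuous on the set of stable data: let $\eps\to0$ first and $\nu\to\bar\nu$ afterwards.

For $V=r^{-\alpha}$ the double limit does not exist if $0<\alpha<2$, and it exists if $\alpha>2$ \cite{BFG}. Castelli and Terracini \cite{CT} proved strong regularizability, in a ball depending on $V$, for smooth potentials satisfying four conditions:
\begin{itemize}
\item near $0$, $V$ is decreasing and $V''>0$;
\item near $0$, $V'/V''$ is decreasing;
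\item $(V'/V'')'(0)<-\frac12$;
\item $V$ is \emph{slowly varying}, that is, $V(kr)/V(r)\to1$ as $r\to0$ for each $k>0$.
\end{itemize}
The model is $V=-\log r$, for which Saha and Stoica \cite{SS} later proved block regularizability. It is observed in \cite{CT} that the apsidal angle $\Theta_E(l)$, recalled in \eqref{theta} below, has to tend to $\pi/2$ as the angular momentum $l$ tends to zero; see \cite{TT} for this limit in the logarithmic case. Our main result is that this condition is also sufficient, with no assumption on the shape of $V$ and no restriction to a ball.

\begin{theorem}\label{main}
The following are equivalent.
\begin{itemize}
\item[(a)] $\liminf_{r\to0}r^2V(r)=0$, and \eqref{P} is strongly regularizable.
\item[(b)] $\Theta_E(l)\to\pi/2$ as $l\to0^+$, for every energy $E$.
\item[(c)] Every transmission solution is stable under smoothing.
\end{itemize}
\end{theorem}

The first condition in (a) says that the force is weak. The case $\alpha>2$ above shows that it cannot be omitted. The criterion can be read directly from $V$, except at one borderline value.

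\begin{theorem}\label{explicit}
Let $\Lambda=\limsup_{r\to0}\,(-rV'(r)/V(r))$.
\begin{itemize}
\item[(i)] If (a)--(c) hold, then $V$ is slowly varying and $\Lambda\le2$.
\item[(ii)] If $V$ is slowly varying and $\Lambda<2$, then (a)--(c) hold.
\item[(iii)] Among smooth, decreasing, slowly varying potentials with $\Lambda=2$, some satisfy (a)--(c) and some do not.
\end{itemize}
\end{theorem}

\begin{corollary}\label{convex}
If $V$ is convex near $0$, then (a)--(c) hold if and only if $V$ is slowly varying, and this happens if and only if $rV'/V\to0$.
\end{corollary}

The proofs in \cite{BFG,CT,SS} rest on the conservation of angular momentum. Our remaining results concern systems where it is not available. Consider first, with $z=(u_1,\dots,u_n,y)$ and $k_j>0$,
\begin{equation}\label{pert}
\ddot u_j=k_j\nabla V_\eps(|u_j|)+F_j^\eps(z)\quad(1\le j\le n),\qquad \ddot y=F_0^\eps(z).
\end{equation}
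We assume that, in a fixed neighbourhood of $z_*=(0,\dots,0,y_*)$, the maps $F^\eps$, $\eps\ge0$, are Lipschitz and converge uniformly to $F^0$. This covers the perturbed one-centre problem and the $N$-centre problem. It also covers $n$ simultaneous binary collisions of $N$ bodies with pair potentials $m_im_jV$, the $u_j$ being the relative positions of the colliding pairs. Put
\[
h_j=\tfrac12|\dot u_j|^2-k_jV_\eps(|u_j|),\qquad e_j=\dot u_j/|\dot u_j| .
\]

\begin{theorem}\label{binary}
Assume $rV'/V\to0$ as $r\to0$. Let a classical solution of \eqref{pert} with $\eps=0$ tend to $z_*$ as $t\uparrow T_0$. It has a unique local continuation that is classical for $t>T_0$ and keeps $z,\dot y,h_j,e_j$ continuous at $T_0$. The continued solution is stable under smoothing.
\end{theorem}

We call this continuation a transmission as well. Next we consider $\ddot x=\nabla U_\eps(x)$ in two cases.
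\begin{itemize}
\item[(G)] The galactic potential $U_\eps(x)=-\frac12\log(Q(x)+\eps^2)$, where $Q$ is a positive definite quadratic form on $\R^d$.
\item[(T)] The three-body potential $U_\eps(x)=-\frac12\sum_{i<j}m_im_j\log(|x_i-x_j|^2+\eps^2)$, with $m_i>0$ and $x_i\in\R^d$. We impose $\sum m_ix_i=0$ and use the metric $|x|^2=\sum m_i|x_i|^2$.
\end{itemize}
At $x=0$ we continue by $x(T_0+t)=-x(T_0-t)$. At binary collisions we use Theorem~\ref{binary}.

\begin{theorem}\label{log}
In case (G), every transmission solution exists for all time and is stable under smoothing. In case (T) the same holds, for any masses, unless all initial positions and velocities lie on one line.
\end{theorem}

This contrasts with the Newtonian problem, where triple collision cannot in general be regularized \cite{Mg74}. Collisions in case (G) were studied by blow-up in \cite{SF}. Asymptotic estimates for logarithmic $N$-body collisions are given in \cite{BFT}, and transmission is used in \cite{PP} for motions with dihedral symmetry. We know of no earlier regularization of the logarithmic triple collision. We do not decide the case of rectilinear triple collisions.

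Section~\ref{prel} recovers the potential from the apsidal angle, and Section~\ref{setting} rescales the smoothed orbits. Theorems~\ref{main} and \ref{explicit} are proved in Section~\ref{proof}, Theorem~\ref{binary} in Section~\ref{secbin}, and Theorem~\ref{log} in Section~\ref{seclog}.

\section{Preliminaries}\label{prel}

Solutions of \eqref{P} are planar. They conserve $E=\frac12|\dot u|^2-V(|u|)$ and $l=|u\wedge\dot u|$, and $r=|u|$ satisfies
\[
(r\dot r)^2=f_E(r)-l^2,\qquad f_E(r)=2r^2(E+V(r)).
\]
Choose $R$ with $E+V>0$ on $(0,R]$. For $0<l^2<f_E(R)$ let $r_-$ be the largest zero of $f_E-l^2$ in $(0,R)$, or $0$ if there is none. The apsidal angle inside the ball of radius $R$ is
\begin{equation}\label{theta}
\Theta_E(l)=\int_{r_-}^R\frac{l\,dr}{r\sqrt{f_E(r)-l^2}}\in(0,+\infty].
\end{equation}
Changing $R$ changes it by $O(l)$, so we may decrease $R$ whenever convenient.

The next lemma uses Abel inversion, as in Firsov's solution of the classical inverse scattering problem \cite[\S18]{LL}.

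\begin{lemma}\label{abel}
Suppose that $\Theta_E(l)\to\pi/2$ for some $E$. Then $f_E(0^+)=0$, $f_E'>0$ near $0$, and $V$ is slowly varying.
\end{lemma}

\begin{proof}
Write $f=f_E$. If $\inf_{(0,R]}f>0$, then for small $l$ the angle lies between $lI$ and $2lI$, where $I=\int_0^Rdr/(r\sqrt f)$. It is then infinite or tends to $0$. Hence $\liminf_{r\to0}f=0$.

Suppose that $f'(c_k)\le0$ with $c_k\to0$. Let $r_k$ be the largest minimum point of $f$ on $[c_k,R]$, and let $l_k^2=f(r_k)$. Then $l_k\to0$. For large $k$ we have $r_k<R$, $f'(r_k)=0$ and $r_-(l_k)=r_k$. Since $f-l_k^2=O((r-r_k)^2)$, we get $\Theta_E(l_k)=\infty$, a contradiction.

We may thus assume that $f'>0$ on $(0,R]$, and then $f(0^+)=0$. The function $r_-(\cdot)$ is the inverse of $\sqrt f$, and $\Theta_E$ is bounded on $(0,L)$, where $L=\sqrt{f(R)}$. Exchanging the order of integration gives
\[
\int_\rho^L\frac{\Theta_E(l)\,dl}{\sqrt{l^2-\rho^2}}=\frac\pi2\log\frac R{r_-(\rho)} .
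\]
For $k>1$ it follows that
\[
\frac\pi2\log\frac{r_-(k\rho)}{r_-(\rho)}=\int_1^{L/\rho}\Theta_E(\rho t)\Big[\frac1{\sqrt{t^2-1}}-\frac{\mathbf 1_{t>k}}{\sqrt{t^2-k^2}}\Big]dt .
\]
The bracket is in $L^1(1,\infty)$ and has integral $\log k$. By dominated convergence, $r_-(k\rho)/r_-(\rho)\to k$ as $\rho\to0$. Since $r_-$ is increasing, this inverts to $f(kr)/f(r)\to k^2$, which is slow variation of $V$.
\end{proof}

We use two standard properties of slowly varying functions \cite[Theorems 1.2.1 and 1.5.6]{BGT}. First, $V(\sigma c)/V(c)\to1$ as $c\to0$, locally uniformly in $\sigma>0$. Second, $V(\sigma c)/V(c)\ge\frac3{4\sigma}$ whenever $\sigma\ge1$ and $\sigma c$ is small enough.

\section{Setting}\label{setting}

Let $E$ range in a compact set. Take $R$ such that $E+V\ge1$ on $(0,2R]$, and let $0\le\eps\le R$. For the smoothed problem $f_E$ is replaced by
\begin{equation}\label{feps}
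f_{E,\eps}(r)=\frac{r^2}{r^2+\eps^2}\,f_E\big(\sqrt{r^2+\eps^2}\big).
\end{equation}
Let $\Theta_{E,\eps}(l)$ be the corresponding angle \eqref{theta}, and let $a>0$ be the pericentre. Put $r=as$ and
\[
c=\sqrt{a^2+\eps^2},\qquad \kappa=a^2/c^2,\qquad \sigma=\sqrt{1+\kappa(s^2-1)}\in[1,s].
\]
Then
\begin{equation}\label{Gdef}
\Theta_{E,\eps}(l)=\int_1^{R/a}\frac{ds}{s\sqrt{G(s)-1}},\qquad
G(s)=\frac{s^2}{\sigma^2}\,\frac{f_E(c\sigma)}{f_E(c)}=s^2\,\frac{E+V(c\sigma)}{E+V(c)} .
\end{equation}
Write $\beta(\delta)=\int_1^{1+\delta}ds/(s\sqrt{s^2-1})$, so that $\beta(0^+)=0$ and $\beta(\infty)=\pi/2$.

\begin{lemma}\label{outer}
Let $V$ be slowly varying and $R$ small. Then $G(s)\ge s/2$ on $[1,R/a]$. For each $\delta>0$, uniformly in $E$,
\[
\lim_{(a,\eps)\to(0,0)}\int_{1+\delta}^{R/a}\frac{ds}{s\sqrt{G(s)-1}}=\frac\pi2-\beta(\delta).
\]
\end{lemma}

\begin{proof}
The ratio $(E+V)/V$ is close to $1$ on $(0,2R]$ and tends to $1$ at the origin, uniformly in $E$. The two properties above therefore give $G\ge s^2/(2\sigma)\ge s/2$, and $G\to s^2$ locally uniformly. For $s\ge4$ the integrand is at most $2s^{-3/2}$.
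\end{proof}

\section{Proof of the main theorem and explicit criteria}\label{proof}

By Lemma~\ref{outer}, the limit of the angle can fail only through concentration at the pericentre. We show that smoothing cannot create such concentration, and then pass from angles to trajectories.

\subsection{The limit of the apsidal angle}

\begin{proposition}\label{angle}
Assume (b). Then $\Theta_{E,\eps}(l)\to\pi/2$ as $(E,\eps,l)\to(\bar E,0,0)$ with $\eps\ge0$ and $l>0$. The pericentre $a$ is a simple zero of $f_{E,\eps}-l^2$ and tends to $0$.
\end{proposition}

\begin{proof}
Let $E_0=\bar E-1$. By Lemma~\ref{abel} we may assume that $f'_{E_0}>0$ on $(0,2R]$. For $E\ge E_0$ the same holds for $f_E'$, and by \eqref{feps} for $f'_{E,\eps}$ on $(0,R]$. This gives the statements on $a$.

Fix $\delta\in(0,1)$ and let $G_0(\sigma)=f_{E_0}(c\sigma)/f_{E_0}(c)$. Apply (b) and Lemma~\ref{outer} to the unsmoothed orbit with energy $E_0$ and pericentre $c$. We find
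\[
J(c):=\int_1^{1+\delta}\frac{d\sigma}{\sigma\sqrt{G_0(\sigma)-1}}\longrightarrow\beta(\delta)\qquad(c\to0).
\]
In \eqref{Gdef}, both factors $s^2/\sigma^2$ and $f_E(c\sigma)/f_E(c)$ are at least $1$. Moreover $f_E-f_{E_0}$ is nondecreasing, and $f_{E_0}(c)\ge\frac12f_E(c)$ for small $c$. Hence
\[
G-1\ge(1-\kappa)\frac{s^2-1}{s^2}\qquad\text{and}\qquad G-1\ge\frac12\big(G_0(\sigma)-1\big).
\]
If $\kappa\le\frac12$, the first inequality shows that $[1,1+\delta]$ contributes at most $2\sqrt2\,\beta(\delta)$ to \eqref{Gdef}. If $\kappa\ge\frac12$, then $ds/s=\sigma\,d\sigma/(\kappa s^2)\le2\,d\sigma/\sigma$, and the second inequality bounds the contribution by $2\sqrt2\,J(c)$. With Lemma~\ref{outer} we obtain $\limsup|\Theta_{E,\eps}(l)-\pi/2|\le3\beta(\delta)$. Let $\delta\to0$.
\end{proof}

\subsection{The extended flow}

Collision-free arcs are stable by continuous dependence, and stability on consecutive intervals implies stability on their union. Here and later it is therefore enough to work near one collision time.

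\begin{proof}[Proof of Theorem~\ref{main}]
\emph{(b)$\Rightarrow$(c).} Let $\bar u$ have energy $\bar E$ and collide at time $T_0$. Since $f_{\bar E}(0^+)=0$, its angular momentum vanishes. For small $R$, let $t_R$ be the last time before $T_0$ at which $|\bar u|=R$.

Let $(\eps,\nu)\to(0,\bar\nu)$; we may also allow $\eps=0$. The solution $u_{\eps,\nu}$ enters the ball $|u|\le R$ at a time tending to $t_R$, with a state tending to that of $\bar u$, and $(E,l)\to(\bar E,0)$. If $l=0$, it crosses the ball along a diameter. If $l>0$, it leaves after turning by $2\Theta_{E,\eps}(l)\to\pi$. In both cases the exit state tends to $(-\bar u(t_R),\dot{\bar u}(t_R))$.

If $l>0$, then $dt=r^2d\theta/l$ and $a\le l$, so the time spent in $r\le4a$ is at most $32a\,\Theta_{E,\eps}(l)\to0$. For $r\ge4a$, Lemma~\ref{outer} gives
\[
\dot r^2=2(E+V_\eps(r))(1-1/G)\ge1 .
\]
If $l=0$, the bound $\dot r^2\ge1$ holds throughout the ball. By dominated convergence the crossing time tends to $2(T_0-t_R)$. Thus the exit time and the exit state tend to those of the transmission solution. As $R$ is arbitrarily small, (c) follows.

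\emph{(c)$\Rightarrow$(a).} Only the first assertion needs proof. If $\liminf r^2V>0$, there are collision solutions with small $l>0$. Transmission reverses $u\wedge\dot u$, whereas the smoothed flows conserve it. This contradicts (c).

\emph{(a)$\Rightarrow$(b).} Fix $E$ and a small $R<\bar R$, and work in a plane. Let $\nu_l$ be the inward datum at $(R,0)$ with energy $E$ and counterclockwise angular momentum $l\ge0$. Let $T_0$ be the collision time for $\nu_0$.

The solution $u_{\eps,\nu_0}$ moves along the first axis. By the energy relation it converges to $u_{0,\nu_0}$ on $[0,2T_0)$. So (a) provides $T\in(T_0,2T_0)$ such that
\begin{equation}\label{conv}
u_{\eps,\nu_l}(t)\to u_{0,\nu_0}(t)\quad(0\le t\le T)\qquad\text{as }(\eps,l)\to(0^+,0).
\end{equation}
For small $\eps,l>0$, let $\theta(\eps,l)>0$ be the angle swept during $[0,T]$. It is continuous, and its distance from $\pi+2\pi\mathbb Z$ tends to $0$. By connectedness it converges to a point of this set. For fixed small $\eps$ and sufficiently small $l$, the first coordinate of $u_{\eps,\nu_l}$ is strictly decreasing on $[0,T]$, and so $\theta(\eps,l)<3\pi/2$. The limit is therefore $\pi$.

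Since $\liminf_{r\to0}f_E=0$, we have $r_-(l)>0$ for $l>0$, and $r_-(l)\to0$. The unsmoothed solution needs at least the time $\int_{r_-}^Rr\,dr/\sqrt{f_E}\to T_0$ to reach $r_-$. For small $l$ it is thus collision-free and stays in the ball on $[0,T]$. Letting $\eps\to0$ first, we see that \eqref{conv} and $\theta\to\pi$ also hold with $\eps=0$.

In particular $|u_{0,\nu_l}(T)|>|u_{0,\nu_l}(T_0)|$, so the pericentre is passed before time $T$. As $|u_{0,\nu_l}(T)|$ stays away from zero, $\theta(0,l)=2\Theta_E(l)+O(l)$. This proves (b).
\end{proof}

\subsection{Explicit criteria}

\begin{proof}[Proof of Theorem~\ref{explicit}]
(i) Apply Lemma~\ref{abel} with $E=0$, and note that $f_0'=2r(2V+rV')$.

(ii) Near $0$ we have $rf_E'/f_E=2+rV'/(E+V)\ge\gamma$ for some $\gamma>0$. With $\eps=0$ this gives $G(s)\ge s^\gamma$. Also $G(s)\to s^2$, so (b) follows by dominated convergence.

(iii) Put $t=\log(1/r)$. Take smooth $\phi_k\ge0$ supported in $[k,k+2^{-k}]$, with maximum $\mu_k\le1$ and $\mu_k\to1$. For $t\ge1$ define
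\[
V=\exp\int_1^th,\qquad h(t)=\frac1t+\Big(2-\frac1t\Big)\sum_{k\ge2}\phi_k(t),
\]
and extend $V$ as a smooth decreasing function. Then $V/t$ has a positive finite limit, so $V$ is slowly varying. Since $-rV'/V=h$, we have $\Lambda=2$.

If $\mu_k=1$, then $f_0'$ has zeros accumulating at $0$, and (b) fails by Lemma~\ref{abel}.

Now let $\mu_k=1-k^{-1/2}$. For large $t$, the quantity $rf_E'/f_E=2-h+O(1/t)$ is at least $\frac12k^{-1/2}$ on the $k$-th support, and at least $1$ off the supports. Let $\eps=0$, let $k$ be the integer nearest to $\log(1/a)$, and let $y=\log s\le\frac14$. Then
\[
G-1\ge\log G\ge\max\{\tfrac12k^{-1/2}y,\ y-2^{-k}\}.
\]
For $\delta\le\frac14$, the interval $[1,1+\delta]$ thus contributes at most $3k^{1/4}2^{-k/2}+2\sqrt\delta$ to \eqref{Gdef}. Lemma~\ref{outer} now gives (b).
\end{proof}

Corollary~\ref{convex} follows at once. A convex $V$ satisfies $0\le-rV'(r)\le2(V(r/2)-V(r))$ near $0$, so slow variation implies $rV'/V\to0$. The converse holds for every $V$, by integration.

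\section{Binary collisions under perturbation}\label{secbin}

We replace the formula for the apsidal angle by a curvature estimate. For a curve $u$ write $r=|u|$, $v=|\dot u|$ and $e=\dot u/v$.

\begin{lemma}\label{straight}
Let $u$ solve $\ddot u=\nabla P(|u|)+g(t)$ on a compact interval. Assume that $r\le\delta$, $v>0$, and
\[
r|P'(r)|+\delta|g|\le\eta v^2\qquad\text{with }\eta\le\tfrac14 .
\]
Then $r^2$ is strictly convex in arclength, the length is at most $4\delta$, and the total curvature is at most $24\eta$.
\end{lemma}

\begin{proof}
Let primes denote derivatives in the arclength $s$. We have $(u\cdot e)'=1+u\cdot e'\ge1-\eta\ge\frac12$. This gives the length bound, and $(r^2)''\ge1$.

Put $s=0$ where $r$ takes its minimum $b$, and let $\xi=b+|s|$. Then $\xi/2\le r\le\xi$. With $p=|u\wedge e|$ we have
\[
|e'|\le\frac{\eta p}{r^2}+\frac\eta\delta,\qquad |p'|\le r|e'|\le\frac p{2\xi}+\frac{\eta\xi}\delta .
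\]
Integrate the resulting inequality for $p\xi^{-1/2}$, using $p\le\xi$ at $s=0$. This yields $p\le\sqrt{b\xi}+\eta\xi^2/\delta$. Hence $|e'|\le4\eta\sqrt b\,\xi^{-3/2}+2\eta/\delta$, whose integral is at most $24\eta$.
\end{proof}

For the rest of this section assume $rV'/V\to0$. Consider $\ddot u=k\nabla V_\eps(|u|)+g(t)$ with $|g|\le\Gamma$. The energy $h=\frac12v^2-kV_\eps(r)$ satisfies $\dot h=g\cdot\dot u$.

\begin{lemma}\label{passage}
Given $H$ and $\Gamma$, there is $\eta(\delta)\to0$ such that the following holds for small $\delta$ and $0\le\eps\le\delta$. Suppose that a classical solution stays in $r\le\delta$ on an interval, and that $|h|\le H$ at one instant. Then on the whole interval $r^2$ is strictly convex in arclength, and
\[
v\ge1,\qquad\osc h\le4\Gamma\delta,\qquad\osc e\le\eta(\delta).
\]
\end{lemma}

\begin{proof}
We have $V_\eps(r)\to\infty$ and $rV_\eps'/V_\eps\to0$ as $(r,\eps)\to(0,0)$. While $|h|\le H+1$, we have $v^2\ge kV_\eps\ge1$, and Lemma~\ref{straight} applies with a constant that tends to $0$ with $\delta$. The length bound gives $\osc h\le4\Gamma\delta<1$. So the condition $|h|\le H+1$ persists.
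\end{proof}

\begin{lemma}\label{energy}
If $\eps=0$ and $u\to0$ as $t\uparrow T_0<\infty$, then $h$ is bounded near $T_0$.
\end{lemma}

\begin{proof}
For $t\ge t_1$, with $t_1$ close to $T_0$,
\[
\frac d{dt}(u\cdot\dot u)\ge v^2-kV-1=\tfrac12v^2+h-1 .
\]
Let $I(t)=\int_{t_1}^tv^2$. Then $|h|\le C(1+\sqrt I)$, and so $\frac12I\le u\cdot\dot u+C(1+\sqrt I)$. Since $u\cdot\dot u\le0$ at times arbitrarily close to $T_0$, the function $I$ is bounded.
\end{proof}

This proof also allows isolated collisions before $T_0$ at which $h$ is continuous, because $u\cdot\dot u$ is continuous there as well.

\begin{proof}[Proof of Theorem~\ref{binary}]
\emph{Existence and convergence.} By Lemma~\ref{energy}, the $h_j$ are bounded along the given solution. Fix a small $\delta$ for which Lemma~\ref{passage} applies with $\eta(\delta)\le\frac12$. Take $(\eps,\nu)\to(0^+,\bar\nu)$ along a sequence, and start the solutions at a time $t_1<T_0$ close to $T_0$.

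While they stay in $\{|u_j|\le\delta,\ |y-y_*|\le\delta\}$, the quantities $\dot y$ and $h_j$ are uniformly bounded. Hence, for each $\rho>0$, $\dot u_j$ is uniformly bounded where $|u_j|\ge\rho$. The solutions are therefore equicontinuous, and they stay in this set for a time bounded below independently of $t_1$. For $t_1$ close enough to $T_0$, a subsequence converges uniformly on an interval $[t_1,T_0+\tau]$. The limit agrees with the given solution up to $T_0$.

Lemma~\ref{passage} gives $|u_j(t)-u_j(t')|\ge\frac12|t-t'|$. So the limit has no collision for $t\ne T_0$. There it is a classical solution, and the velocities converge locally uniformly. Applying Lemma~\ref{passage} with arbitrarily small $\delta$ near $T_0$, we see that $h_j$ and $e_j$ extend continuously across $T_0$. So does $\dot y$, since $\ddot y$ is bounded. Convergence of the whole family follows once uniqueness is proved.

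\emph{Uniqueness.} Let $T_0=0$, and let $z,\tilde z$ be two continuations. Write $\Delta$ for their differences, put $D=\sup_{[0,\tau]}|\Delta z|$, and let $o(1)$ refer to $\tau\to0$. Fix $j$ and drop the index. Absorb $k$ into $V$, and add a constant to $V$ so that $h(0)=0$. The forcing terms satisfy $|\Delta g|\le CD$.

Continuity of $e$ shows that $\omega=u/r\to e(0)$ and $\dot r\sim v\sim\sqrt{2V(r)}$ as $t\to0$. In particular $r$ increases and $t\le r$. The function $\Phi(r)=\int_0^r(2V)^{-1/2}$ satisfies $r\Phi'/\Phi\to1$, by l'H\^opital's rule. Also $\Phi(r)\sim t\sim\Phi(\tilde r)$. Consequently $r\sim\tilde r$ and $\dot r\sim\dot{\tilde r}$, and
\[
Y=\sup_{(0,\tau]}|\Delta\dot u|/\dot r
\]
is finite. Put $Z=Y+D$. Then $|\Delta r|\le|\Delta u|\le rY$ and $|\Delta\omega|\le2Y$.

Let $A=\dot u\otimes u-u\otimes\dot u$ and $w=r\dot\omega=A\omega/r$. Integrating $\dot A=g\otimes u-u\otimes g$ and $\dot h=g\cdot\dot u$ from $0$, we get
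\[
|A|\le Crt,\qquad|\Delta A|\le CrtZ,\qquad|\Delta h|\le CrZ .
\]
Thus $|w|\le Ct$ and $|\Delta w|\le CtZ$. Next, $\dot\omega=w/r$ gives $|\Delta\dot\omega|\le CZ$, and hence $|\Delta\omega|\le CtZ$. Finally, we have
\[
\dot r^2=2V(r)+2h-|w|^2,\qquad |V(r)-V(\tilde r)|\le o(1)V(r)Y,
\]
so $|\Delta\dot r|\le o(1)\dot rZ$. Since $\dot u=\dot r\omega+w$, these estimates give $Y\le o(1)(Y+D)$.

Therefore $|\Delta u_j|\le o(1)D$ for every $j$. Also $|\Delta y|\le C\tau^2D$. It follows that $D=0$ for small $\tau$.
\end{proof}

\section{Logarithmic potentials without central symmetry}\label{seclog}

Write $U=U_0$. Let $M=1$ in case (G) and $M=\sum_{i<j}m_im_j$ in case (T). In both cases
\begin{equation}\label{scale}
U_\eps(\sigma y)=U_{\eps/|\sigma|}(y)-M\log|\sigma|\qquad(\sigma\neq0).
\end{equation}
Let $S$ be the unit sphere, and let $\G$ and $\mathcal H$ be the gradient and the Hessian of $U|_S$. For $\xi\perp e$ we have $\mathcal H_e(\xi)=D^2U(e)(\xi,\xi)+M|\xi|^2$. Put $c_0=\max_SU$ in case (G) and $c_0=\min_SU$ in case (T).

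\begin{lemma}\label{hess}
There are $c_1>c_0$ and $0<\lambda<2M$ such that, on the compact set $\Sigma=\{e\in S:U(e)\le c_1\}$,
\[
\mathcal H_e(\xi)\le\big(\lambda+2|\G(e)|^2\big)|\xi|^2 .
\]
In case (T), the value $c_0$ is attained exactly at the equilateral triangles.
\end{lemma}

\begin{proof}
In case (G), $D^2U(e)(\xi,\xi)=2(\nabla U(e)\cdot\xi)^2-Q(\xi)/Q(e)$, so $\lambda=1$ works.

In case (T), let $m=\sum m_i$ and $x_{ij}=x_i-x_j$. Then $\sum_{i<j}m_im_j|x_{ij}|^2=m|x|^2$. By strict concavity of the logarithm, the minima on $S$ are the triangles with all $|e_{ij}|^2=m/M$. At such a point, split $\xi_{ij}$ into its parts parallel and orthogonal to $e_{ij}$. This gives
\[
D^2U(e)(\xi,\xi)=\frac Mm\sum_{i<j}m_im_j\big(|\xi_{ij}^\parallel|^2-|\xi_{ij}^\perp|^2\big)\le M|\xi|^2 .
\]
Equality requires $\xi_{ij}\parallel e_{ij}$ for all three sides, which forces $\xi\parallel e$. So $\mathcal H_e(\xi)<2M|\xi|^2$ for $0\ne\xi\perp e$. The lemma follows by compactness, with $c_1$ close to $c_0$.
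\end{proof}

\subsection{The passage near total collision}

\begin{proposition}\label{total}
Suppose that $\bar x(t)\to0$ as $t\uparrow T_0$ and that $\limsup U(\bar x/|\bar x|)\le c_0$. Then its transmission is stable under smoothing near $T_0$.
\end{proposition}

An orbit that comes within distance $e^{-\tau_1}$ of the origin turns out to be deflected by $O(1/\tau_1)$. On the way out, this error grows at most by a factor of order $\tau_1^{\lambda'/2M}$, with $\lambda'$ close to $\lambda$. The inequality $\lambda<2M$ is thus the decisive one.

\begin{proof}
Let $v=|\dot x|$, $e=\dot x/v$ and $\sigma=x\cdot e$. Where $\sigma\ne0$, write
\[
x=\sigma(e+q),\quad q\perp e,\qquad\tau=\log(1/|\sigma|),\qquad\heps=\eps/|\sigma| .
\]
In arclength $s$ we have $de/ds=\Pi_e\nabla U_\eps(x)/v^2$ and $d\sigma/ds=1+x\cdot de/ds$, where $\Pi_e$ is the projection onto $e^\perp$. Using \eqref{scale} and the energy $E=\frac12v^2-U_\eps$, we obtain for either sign of $\sigma$
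\begin{equation}\label{ode}
\frac{de}{d\tau}=-K,\qquad\frac{dq}{d\tau}=q+K+(q\cdot K)e,
\end{equation}
where
\[
K=\frac{\Pi_e\nabla U_{\heps}(e+q)}{2\big(M\tau+E+U_{\heps}(e+q)\big)+q\cdot\nabla U_{\heps}(e+q)} .
\]
We work in the region
\[
\operatorname{dist}(e,\Sigma)\le\gamma,\qquad|q|\le2\gamma,\qquad\heps\le\gamma,\qquad\tau\ge\tau_0 .
\]
The number $\gamma$ is chosen small, and then $\tau_0$ large. In this region $d\sigma/ds$ is close to $1$, and
\[
2M\tau K=\G(e)+\mathcal R,\qquad|\mathcal R|+|\partial_e\mathcal R|\le C(|q|+\heps+1/\tau),\qquad|\partial_q\mathcal R|\le C,
\]
with $C$ independent of $\gamma$ and $\tau_0$.

Fix $\lambda'\in(\lambda,2M)$. Consider two points of the region with the same $\tau,E,\eps$, one of them having direction $e\in\Sigma$, and suppose $|\Delta e|\le\gamma$. Then $|\Delta K|\le C(|\Delta e|+|\Delta q|)/\tau$, and Lemma~\ref{hess} gives
\begin{equation}\label{mono}
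\Delta K\cdot\Delta e\le\frac{\lambda'+2|\G(e)|^2}{2M\tau}|\Delta e|^2+\frac C\tau|\Delta q||\Delta e| .
\end{equation}

It suffices to show that every sequence $(\eps,\nu)\to(0^+,\bar\nu)$ has a subsequence along which the required convergence holds.

\emph{Step 1: the incoming arc.} Along $\bar x$ we have $v\to\infty$ and $|\bar x|\,|\nabla U(\bar x)|\le C$, so $d\sigma/ds\to1$. Since $\sigma\to0$, the remaining length $\ell$ is finite and $\sigma\sim-\ell$. From $|\sigma|\le|\bar x|\le\ell$ we deduce $q\to0$. Increase $\tau_0$ so that $|q|<\gamma/2$ and $U(e)<\frac12(c_0+c_1)$ along $\bar x$ for all $\tau\ge\tau_0$.

For the smoothed solution, let $[\tau_0,\tau_1]$ be the maximal interval on which $e\in\Sigma$ and $|q|+\heps\le\gamma$. It is bounded because $\eps>0$, and $\tau_1\to\infty$ by continuous dependence.

On this interval $|q|\le d|q|/d\tau+C/\tau$ almost everywhere. Integration by parts gives $\int|q|\,d\tau/\tau\le C/\tau_0$. Also $\int\heps\,d\tau/\tau\le\gamma/\tau_0$. Consequently
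\begin{equation}\label{lyap}
U(e(\tau))+\int_{\tau_0}^\tau\frac{|\G(e(\tau'))|^2}{2M\tau'}\,d\tau'\le U(e(\tau_0))+\frac C{\tau_0}<c_1 ,
\end{equation}
provided $\tau_0$ was chosen large enough. Hence $|q|+\heps=\gamma$ at $\tau_1$.

\emph{Step 2: the core.} Let $b=e^{-\tau_1}$, and let $e_1,q_1,\heps_1$ be the values at $\tau_1$. Along a subsequence they converge to $e_*,q_*,\heps_*$. Put $y=x/b$, and rescale and shift time so that
\[
\ddot y=\frac{\nabla U_{\heps_1}(y)}{2M\tau_1},\qquad y(-1)=-e_1-q_1,\qquad\dot y(-1)=e_1+O(1/\tau_1).
\]
We claim that $y$ converges uniformly on $[-1,2]$ to $y_*(t)=te_*-q_*$, and that $\dot y=e_1+O(1/\tau_1)$ near $t=1$. The constants may depend on the subsequence.

If $\heps_*>0$, or if $y_*$ has no collision, the acceleration is $O(1/\tau_1)$ near $y_*$ and the claim is clear. Otherwise $\heps_*=0$ and $|q_*|=\gamma$, so $y_*$ misses the origin. We are then in case (T), and $y_*$ has only binary collisions. There are at most three, because $e_*$ is collision-free. They occur in $(-1,1)$, because $\gamma$ is small.

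We treat these collisions in order. Let $u=y_i-y_j$ vanish for $y_*$ at time $t_*$. For a fixed small $\delta$, the solution enters $|u|\le\delta$ with $\dot y=e_1+O(1/\tau_1)$. Thus $u$ enters with a speed $v_{\rm in}$ bounded away from zero. While the third body is at a distance bounded below,
\[
\ddot u=\nabla P(|u|)+g,\qquad P(r)=-\frac{m_i+m_j}{4M\tau_1}\log(r^2+\heps_1^2),\qquad r|P'|+|g|=O(1/\tau_1).
\]
The other Jacobi vector, which joins the centre of mass of the pair to the third body, has acceleration $O(1/\tau_1)$.

As long as $|\dot u|\ge v_{\rm in}/2$, Lemma~\ref{straight} applies with $\eta=O(1/\tau_1)$. So the length is at most $4\delta$ and the duration is $O(\delta)$, which keeps the third body away. Since $P$ is decreasing, $|\dot u|^2\ge v_{\rm in}^2-O(1/\tau_1)$, so the lower bound on the speed persists.

At the exit from $|u|\le\delta$, the direction of $\dot u$ has changed by $O(1/\tau_1)$. So has its modulus, since $P$ has returned to its entry value. The solution therefore leaves with $\dot y=e_1+O(1/\tau_1)$ and $y=y_*+O(\delta)$. From then on the pair separates, and the acceleration is $O(1/\tau_1)$ up to a fixed time beyond $t_*$. As $\delta$ is arbitrary, $y\to y_*$ up to that time. This proves the claim.

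It follows that $x$ reaches $\sigma=+b$ after a time $o(b)$, staying in $|x|\le Cb$. At that moment
\begin{equation}\label{kick}
|e-e_1|=O(1/\tau_1),\qquad q\to-q_* .
\end{equation}

\emph{Step 3: the outgoing arc.} The outgoing arc $(e^+,q^+)$ and the incoming arc $(e,q)$ solve the same system \eqref{ode}. We compare them for $\tau$ decreasing from $\tau_1$, as long as $|\Delta e|\le\gamma$. Write $\partial=-d/d\tau$.

Since $\partial|q^+|\le-|q^+|+C/\tau$, the bound $|q^+|<2\gamma$ persists. By \eqref{ode} and \eqref{mono}, for a suitable constant $C_1$,
\[
\partial|\Delta e|\le\mu(\tau)|\Delta e|+\frac{C_1}\tau|\Delta q|,\qquad
\partial|\Delta q|\le-\frac12|\Delta q|+\frac{C_1}\tau|\Delta e| ,
\]
where $\mu=(\lambda'+2|\G(e)|^2)/(2M\tau)$. Thus
\[
N=|\Delta e|+\frac{4C_1}\tau|\Delta q|\qquad\text{satisfies}\qquad\partial N\le\Big(\mu+\frac{4C_1^2}{\tau^2}\Big)N .
\]
By \eqref{kick}, $N(\tau_1)=O(1/\tau_1)$. By \eqref{lyap}, $\int|\G(e)|^2d\tau/\tau$ is bounded. Gronwall's inequality yields
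\[
N(\tau)\le C\,\tau_1^{\lambda'/(2M)-1}\longrightarrow0 .
\]
In particular the comparison continues down to $\tau_0$.

For each fixed $\tau\ge\tau_0$, the pair $(e^+,q^+)(\tau)$ thus tends to the pair $(e,q)(\tau)$ of $\bar x$. This is also the pair of the outgoing arc of the transmission solution. On both arcs $|x|+|dt/d\tau|\le Ce^{-\tau}$. By dominated convergence the times of passage converge too, and the proposition follows.
\end{proof}

\subsection{The singularities of the three-body problem}

The next proof begins with adaptations of the classical arguments of Painlev\'e and Sundman; compare \cite{BFT}. The eigenvalue inequality in its third step is the logarithmic form of a lemma of Conley on collinear central configurations \cite{Pa}.

\begin{proposition}\label{sing}
In case (T), let a non-rectilinear solution be continued through its binary collisions to a maximal interval $[0,T)$, with $T<\infty$. Then $x\to0$ and $U(x/|x|)\to c_0$ as $t\uparrow T$.
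\end{proposition}

\begin{proof}
Let $r=|x|$ and $\omega=x/r$. The quantities $E$ and $x\cdot\dot x$ are continuous across binary collisions. Between them,
\begin{equation}\label{LJ}
\frac12\frac{d^2}{dt^2}r^2=v^2-M .
\end{equation}

\emph{Step 1: $r\to0$.} By \eqref{LJ}, $r$ has a limit in $[0,\infty]$. The least mutual distance tends to $0$. Otherwise the forces and, by the energy relation, the velocities would be bounded at times approaching $T$, and the solution would extend.

Suppose $\lim r>0$. Then one distance tends to $0$ and the other two stay bounded below. By Lemma~\ref{energy} the energy of the close pair is bounded. By the convexity in Lemma~\ref{passage}, its collisions cannot accumulate at $T$. The other Jacobi vector has bounded acceleration, so it converges. Theorem~\ref{binary} then continues the solution, a contradiction.

\emph{Step 2: $\G(\omega)\to0$.} Now $v\to\infty$, so \eqref{LJ} gives $\dot r<0$ near $T$. Put
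\[
\theta=\log(1/r),\qquad J=\tfrac12r^2|\dot\omega|^2,\qquad B=\tfrac12\dot r^2-M\theta-E=U(\omega)-J .
\]
By \eqref{LJ}, $dB/d\theta=-2J\le2(B-c_0)$. If $B<c_0$ at some time, then $B\to-\infty$ exponentially in $\theta$, which contradicts $B\ge-M\theta-E$. So $B$ decreases to a finite limit $B_\infty$. Hence $\int^\infty J\,d\theta<\infty$ and $\dot r^2\sim2M\theta$.

Since $|d\omega/d\theta|=\sqrt{2J}/|\dot r|$, the oscillation of $\omega$ on $[\theta,\theta+1]$ tends to $0$. Each such interval contains a point where $J=o(1)$, that is, where $U(\omega)=B_\infty+o(1)$. The sublevel sets of $U|_S$ are compact, so $U(\omega)\to B_\infty$. In particular $\omega$ eventually stays in a compact collision-free set.

As in Step 1 of Proposition~\ref{total}, we get $q\to0$ and $e+\omega\to0$. Then \eqref{ode} reads $de/d\log\tau=-\G(e)/(2M)+o(1)$. Thus $\G(e)$ is Lipschitz in $\log\tau$, and
\[
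\frac{dU(e)}{d\log\tau}=-\frac{|\G(e)|^2}{2M}+o(1).
\]
Since $U(e)$ converges, $\G(e)\to0$.

\emph{Step 3: the critical points.} On the plane $\{\xi\in\R^3:\sum m_i\xi_i=0\}$, with the mass metric, define the symmetric operator $\A(x)$ by
\[
\langle\A(x)\xi,\xi\rangle=\sum_{i<j}m_im_j\frac{\xi_{ij}^2}{|x_{ij}|^2}.
\]
Every component $\xi=(n\cdot x_i)_i$, $n\in\R^d$, of the solution satisfies $\ddot\xi=-\A(x)\xi$.

A point $\omega\in S$ is critical if and only if its components lie in the kernel of $\A(\omega)-M$. This operator has the quadratic form $\sum\beta_{ij}\xi_{ij}^2$, where $\beta_{ij}=m_im_j(|\omega_{ij}|^{-2}-M/m)$. If $\omega$ is critical and not collinear, the form vanishes. Then all $\beta_{ij}=0$, and $\omega$ is equilateral.

Let $\omega$ be critical and collinear, with body 2 in the middle. Then $\beta_{13}<0$, because $m/M$ is a weighted mean of the $|\omega_{ij}|^2$. The equations for bodies 1 and 3 read
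\[
\beta_{12}|\omega_{12}|=\beta_{23}|\omega_{23}|=-\beta_{13}|\omega_{13}|>0 .
\]
So the form is positive when $\xi_1=\xi_3\ne\xi_2$. One eigenvalue of $\A(\omega)$ equals $M$ and the other is larger, so $\tr\A(\omega)>2M$.

The limit set of $\omega$ is compact and connected. Hence either it consists of equilateral triangles, and we are done, or $\liminf\tr\A(\omega)>2M$.

\emph{Step 4: exclusion of the second alternative.} Let $s=T-t$, with $'=d/ds$. By Step 2, $r\sim s\sqrt{2M\log(1/s)}$ and $v^2=O(\log(1/s))$. In particular
\[
\eta(s):=\sup_{\rho\le s}\rho^2\|\A(x(T-\rho))\|\to0 .
\]
For a component $\xi$, put $\psi(s)=\max_{0<\rho\le s}|\xi(\rho)|/\sqrt\rho$. Integrating $(\xi-s\xi')'=s\A\xi$ from $0$ gives $|\xi-s\xi'|\le2\eta\sqrt s\,\psi(s)$.

Suppose $\eta<\frac14$. At any point where $|\xi|/\sqrt s=\psi>0$, this estimate shows that $|\xi|/\sqrt s$ has positive derivative. The maximum defining $\psi(s)$ is therefore attained at the endpoint, and
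\begin{equation}\label{ray}
|\xi-s\xi'|\le2\eta|\xi| .
\end{equation}

The motion is not rectilinear near $T$. Otherwise it would be rectilinear at all earlier times, by backward uniqueness and Theorem~\ref{binary}. So there are two linearly independent components, which we take as the columns of a matrix $\Xi(s)$. By \eqref{ray}, no nontrivial combination of them vanishes at a small $s>0$, since its derivative would vanish too. Thus $\Xi$ is invertible, and $W=s\Xi'\Xi^{-1}$ tends to the identity.

For some $c>0$ and all small $s$, it follows that
\[
(\log|\det\Xi'|)'=-s\tr(\A W^{-1})=-\frac{\tr\A(\omega)+o(1)}{2Ms\log(1/s)}\le-\frac{1+c}{s\log(1/s)} .
\]
Hence $|\det\Xi'|$ grows at least like $(\log(1/s))^{1+c}$. This contradicts $|\det\Xi'|\le Cv^2=O(\log(1/s))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{log}]
In case (G), a solution can cease to exist only by tending to $0$, and then Proposition~\ref{total} applies.

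In case (T), Proposition~\ref{sing} shows that a non-rectilinear solution can be continued through its binary collisions, either forever or until a triple collision to which Proposition~\ref{total} applies. The reflected solution is again non-rectilinear.

In both cases, two passages through $x=0$ make the solution periodic, because it is odd about each of them. So these passages do not accumulate, and the solution is global. A compact time interval contains finitely many collisions, and stability at each of them is given by Theorem~\ref{binary} or Proposition~\ref{total}.
\end{proof}

\end{document}
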